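\documentclass[10pt, oneside]{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KU}{\mathit{KU}}
\newcommand{\ku}{\mathit{ku}}
\newcommand{\Orb}{\mathrm{Orb}}
\newcommand{\CDGA}{\mathrm{CDGA}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\wt}{\widetilde}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{const}[thm]{Construction}

\title[Uniqueness of rational $K$-theory by localization]{Uniqueness of the genuine-commutative structure on rational equivariant $K$-theory by localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bohmann, Hazel, Ishak, K\k{e}dziorek and May proved that, for a finite abelian group $G$, rational periodic $G$-equivariant $K$-theory is determined as a genuine-commutative ring spectrum by its homotopy Green functor. We give a short proof in which a single localization takes the place of their resolutions. The proof applies to every finite group.
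\end{abstract}

\maketitle

\section{Introduction}

Equivariant complex $K$-theory is the cohomology theory built from vector bundles with an action of a group $G$ \cite{Segal}. When $G$ is finite, its homotopy groups form a graded Green functor, which records the representation rings of the subgroups of $G$ together with restriction, induction and conjugation.

The representing spectrum has more structure than this. By work of Joachim \cite{Joachim} it is \emph{genuine-commutative}: it lies at the top of Blumberg and Hill's hierarchy of commutativity \cite{BH}, and carries all the norms of Hill, Hopkins and Ravenel \cite{HHR}. The Green functor depends only on the \emph{naive-commutative} structure at the bottom of the hierarchy, and says nothing directly about norms. Nevertheless Bohmann, Hazel, Ishak, K\k{e}dziorek and May showed that it determines the rationalization $\KU_{\QQ,G}$, norms included, when $G$ is abelian \cite[Theorem A]{Genuine}. This built on their study of the naive-commutative structure in \cite{Naive}.

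In this paper we give a simpler proof of their theorem, which does not need $G$ to be abelian. The result appears below as Theorem \ref{thm:main}.

\begin{theoremA}
Let $G$ be a finite group and $X$ a rational genuine-commutative ring $G$-spectrum. If the graded homotopy Green functors of $X$ and $\KU_{\QQ,G}$ are isomorphic, then $X\simeq\KU_{\QQ,G}$ as genuine-commutative ring $G$-spectra.
\end{theoremA}

As in \cite{Genuine}, we use Wimmer's algebraic model \cite{Wimmer} to replace $X$ by a diagram $A$ of commutative differential graded algebras on the orbit category. At each orbit the homology of $A$ is either zero or a Laurent polynomial ring $\QQ(\zeta_n)[\beta^{\pm1}]$. The difficulty is that the equations for $\zeta_n$ and $\beta^{-1}$ hold in $A$ only up to boundaries.

The proof in \cite[Sections 4 and 5]{Genuine}, the only earlier one we know, deals with this by resolving the homology. It constructs a diagram of Koszul complexes with generators indexed by cyclic subgroups of prime power order, and computes its homology. It then maps this diagram to $A$ by an induction in four cases, choosing compatible cycles and bounding chains, and adjoins further generators to invert $\beta$. The construction relies on the Weyl groups acting trivially on homology.

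We instead enlarge $A$ so that the equations hold strictly. There is a zig-zag of weak equivalences
\[
A\longrightarrow S^{-1}\bigl(A\otimes H_0(A)\bigr)\longleftarrow H_0(A)[\beta^{\pm1}],
\]
where $S$ consists of the degree zero cycles whose classes are sent to $1$ by the multiplication $H_0(A)\otimes H_0(A)\to H_0(A)$. The middle term is a functor of $A$, so it is automatically compatible with norms and Weyl group actions. The whole zig-zag depends on one choice, a cycle representing the Bott class at the trivial subgroup. To verify it we use that localization is exact and that minimal polynomials over $\QQ$ have simple roots. What remains is to identify the diagram of fields $H_0(A)$, and this is done by the Chinese remainder theorem.

Several ingredients come from earlier work. The calculation in Lemma \ref{lem:homology} is found in \cite[Section 4]{Naive}. Averaging a Bott cycle and pushing it along the norms is taken from \cite[Theorem 5.1]{Genuine}, and for abelian groups Lemma \ref{lem:fields} is implicit in \cite[Lemma 4.4]{Genuine}. The class that makes our localization work is the classical separability idempotent; Schw\"anzl, Vogt and Waldhausen \cite{SVW} similarly invert an idempotent to adjoin roots of unity to ring spectra. That a separable field in $\pi_0$ lifts to an $E_\infty$-ring is an instance of Lurie's theory of \'etale algebras \cite[Section 7.5]{HA}, which Mathew applies to rational ring spectra in \cite[Section 2.2]{Mathew}. Section \ref{sec:loc} gives a strict, elementary construction of such a lift and uses none of that theory. Its application to diagrams is the new step in the proof.

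The same zig-zag recovers the contrasting result \cite[Theorem B]{Genuine} on the connective cover, again for all finite groups. We prove it as Theorem \ref{thm:ku}.

\begin{theoremB}
For every nontrivial finite group $G$, some rational genuine-commutative ring $G$-spectrum is equivalent to $\ku_{\QQ,G}$ as a naive-commutative ring $G$-spectrum but not as a genuine-commutative one.
\end{theoremB}

\subsection*{Notation and Conventions}
The group $G$ is finite, $e$ is its trivial subgroup, and $W_GK=N_GK/K$ is the Weyl group of $K\leq G$. From now on all spectra are rational, and we write $\KU_G$ and $\ku_G$ for $\KU_{\QQ,G}$ and $\ku_{\QQ,G}$. Tensor products are over $\QQ$. A CDGA is a unital, $\ZZ$-graded commutative differential graded $\QQ$-algebra with differential of degree $-1$; the zero algebra is allowed. Graded rings are viewed as CDGAs with zero differential. The symbol $\beta$ has degree $2$, and $\zeta_n$ is a primitive $n$th root of unity.

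\section{Preliminaries}

In this section we state the general facts about equivariant spectra that we use.

Let $\Orb_G$ be the category of orbits $G/K$ and equivariant maps. A \emph{diagram} is a covariant functor $A$ on $\Orb_G$. We write $A(K)$ for its value at $G/K$, on which $W_GK\cong\mathrm{Aut}(G/K)$ acts. For $L\leq K$, the projection $G/L\to G/K$ induces a map $n_L^K\colon A(L)\to A(K)$, called a \emph{norm shadow} in \cite{Genuine}. A \emph{weak equivalence} of diagrams of CDGAs is an objectwise quasi-isomorphism.

\begin{thm}[{\cite[Theorem 1.2 and Corollary 1.4]{Wimmer}}]\label{thm:model}
Geometric fixed points induce an equivalence $\Theta$ from the $\infty$-category of rational genuine-commutative ring $G$-spectra to the $\infty$-category $[\Orb_G,\CDGA(\QQ)]$. In particular, there are natural isomorphisms $H_*(\Theta(X)(K))\cong\pi_*(\Phi^KX)$ of graded rings with $W_GK$-action.
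\end{thm}

For a second proof see \cite[Theorem 6.7]{BDL}. By \cite[Proposition 1.3.4.25]{HA}, the $\infty$-category of functors from a small category to CDGAs is obtained from the category of strict functors by inverting the weak equivalences. We therefore regard $\Theta(X)$ as a strict diagram.

The homology of $\Theta(X)$ at each orbit is determined by the Green functor of $X$.

\begin{thm}[{\cite[Appendix A]{GM}, \cite[Section 3.4]{Schwede}}]\label{thm:transfers}
For a rational ring $G$-spectrum $X$ and $K\leq G$, the natural map
\[
\pi_*^K(X)\Big/\sum_{L<K}\mathrm{tr}_L^K\,\pi_*^L(X)\longrightarrow\pi_*(\Phi^KX)
\]
is an isomorphism of graded rings with $W_GK$-action.
\end{thm}

Finally, equivariant Bott periodicity \cite{Segal} gives $\pi_*^K(\KU_G)=R(K)[\beta^{\pm1}]$, where $R(K)$ is the rationalized complex representation ring. Transfers and conjugations are the $\QQ[\beta^{\pm1}]$-linear extensions of induction and conjugation of representations.

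\section{The homology of the image in the algebraic model}

We first compute the homology one orbit at a time. Let $V_K$ be the quotient of $R(K)$ by the span of the representations induced from proper subgroups, with its action of $W_GK$ by conjugation.

\begin{lemma}\label{lem:homology}
If $X$ satisfies the hypotheses of Theorem A, then for each $K\leq G$ there is a $W_GK$-equivariant isomorphism of graded rings $H_*(\Theta(X)(K))\cong V_K[\beta^{\pm1}]$, where $\beta$ is fixed. Moreover,
\[
V_K\cong\begin{cases}\QQ(\zeta_n)&\text{if $K$ is cyclic of order $n$,}\\ 0&\text{if $K$ is not cyclic.}\end{cases}
\]
\end{lemma}

\begin{proof}
An isomorphism of Green functors respects products, transfers and conjugations, so the first claim follows from Theorems \ref{thm:model} and \ref{thm:transfers}.

By Artin's theorem \cite[Section 9.2]{Serre}, $R(K)$ is spanned by representations induced from cyclic subgroups. Hence $V_K=0$ unless $K$ is cyclic. If $K$ is cyclic of order $n$, then $R(K)=\QQ[x]/(x^n-1)$. Restriction to the subgroup of order $d$ is surjective, so by Frobenius reciprocity the image of induction from that subgroup is the ideal generated by $\mathrm{ind}(1)=(x^n-1)/(x^d-1)$. The greatest common divisor of $x^n-1$ and these polynomials, for $d$ a proper divisor of $n$, is the $n$th cyclotomic polynomial.
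\end{proof}

Lemma \ref{lem:homology} gives no information about the norm shadows. In degree zero, however, there is only one possibility for them up to isomorphism.

\begin{lemma}\label{lem:fields}
Let $F$ and $F'$ be diagrams of commutative $\QQ$-algebras with $W_GK$-equivariant isomorphisms $F(K)\cong V_K\cong F'(K)$ for all $K\leq G$. Then $F\cong F'$ as diagrams.
\end{lemma}

\begin{proof}
Suppose inductively that a natural isomorphism $\varphi\colon F\to F'$ has been defined on the orbits $G/L$ with $\abs{L}<n$. Choose one subgroup $K$ of order $n$ from each conjugacy class. It suffices to find a $W_GK$-equivariant isomorphism $\varphi_K$ with $\varphi_K n_L^K=n_L^K\varphi_L$ for all $L<K$. Indeed, equivariance lets us transport $\varphi_K$ unambiguously to the orbits isomorphic to $G/K$. Naturality then follows because any map of orbits with target $G/K$ is an isomorphism followed by a projection.

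If $K$ is not cyclic, then $F(K)=F'(K)=0$ and there is nothing to check. Otherwise, identify $F(K)$ and $F'(K)$ equivariantly with $V_K\cong\QQ(\zeta_n)$. For each proper divisor $d$ of $n$ there is exactly one subgroup $L<K$ of order $d$. The norm shadows embed the fields $F(L)$ and $F'(L)$ in $\QQ(\zeta_n)$, both with image $\QQ(\zeta_d)$. Thus $\varphi_L$ becomes an automorphism $\zeta_d\mapsto\zeta_d^{a_d}$ with $a_d\in(\ZZ/d)^\times$.

Naturality of $\varphi$ gives $a_d\equiv a_c\pmod c$ whenever $c\mid d$. By the Chinese remainder theorem the $a_d$ are the reductions of a single unit modulo the least common multiple of the $d$, and this unit lifts to some $a\in(\ZZ/n)^\times$. Define $\varphi_K(\zeta_n)=\zeta_n^a$. This extends every $\varphi_L$, and it commutes with $W_GK$ because the automorphism group of $\QQ(\zeta_n)$ is abelian.
\end{proof}

\section{Constructing a localization of $A\otimes H_0(A)$}\label{sec:loc}

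A CDGA $A$ need not receive any ring map from $H_0(A)$. For example, the Koszul complex of $x^2+1\in\QQ[x]$ has homology $\QQ(\zeta_4)$ but has no square root of $-1$ in degree zero. The following construction supplies such a map after enlarging $A$. In this section $A$ is a single CDGA.

\begin{const}\label{const:loc}
Put $F=H_0(A)$, and let
\[
\mu\colon H_*(A\otimes F)=H_*(A)\otimes F\longrightarrow H_*(A)
\]
be multiplication. Let $S$ be the set of degree zero cycles $s\in A\otimes F$ with $\mu[s]=1$. This is a multiplicatively closed set of central cycles, so
\[
\wt A=S^{-1}(A\otimes F),\qquad d(y/s)=(dy)/s,
\]
is a CDGA. The two tensor factors give maps of CDGAs
\[
A\xrightarrow{\ i\ }\wt A\xleftarrow{\ j\ }F.
\]
Since $\mu$ is natural, a map of CDGAs $A\to A'$ carries $S$ into the corresponding set $S'$. Hence $\wt A$ is a functor of $A$, and $i$ and $j$ are natural.
\end{const}

\begin{lemma}\label{lem:loc}
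If $F=H_0(A)$ is a number field or zero, then $i$ is a quasi-isomorphism, and $i$ and $j$ induce the same map $F\to H_0(\wt A)$.
\end{lemma}

\begin{proof}
If $F=0$, then $1=0$ in $H_*(A)$ and in $\wt A$, and all the homology vanishes. Otherwise write $F=\QQ(\alpha)$, and let $f$ be the minimal polynomial of $\alpha$. Then
\[
H_*(A\otimes F)\cong H_*(A)[t]/(f),
\]
and $\mu$ is evaluation at $t=\alpha$, with kernel generated by $t-\alpha$. Factor $f(t)=(t-\alpha)g(t)$ in $F[t]$, and note that $g(\alpha)=f'(\alpha)\neq0$. The class $g(t)/g(\alpha)$ annihilates $\ker\mu$. It is sent to $1$ by $\mu$, so it is represented by an element of $S$. Therefore $S^{-1}\ker\mu=0$.

Now $A\otimes F$ is a complex of modules over its ring of degree zero cycles, and localization is exact. So $\mu$, which is surjective and sends $S$ to $1$, induces an isomorphism
\[
\overline\mu\colon H_*(\wt A)=S^{-1}H_*(A\otimes F)\xrightarrow{\ \cong\ }H_*(A).
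\]
The composites $\overline\mu\, i_*$ and $\overline\mu\, j_*$ are the identity of $H_*(A)$ and the inclusion of $F$. Both claims follow.
\end{proof}

\section{Uniqueness for $\KU_G$ and non-uniqueness for $\ku_G$}

We now apply the construction to diagrams. For a diagram $F$ of commutative $\QQ$-algebras, write $F[\beta^{\pm1}]$ for its tensor product with the constant diagram $\QQ[\beta^{\pm1}]$, and similarly for $F[\beta]$.

\begin{thm}\label{thm:formal}
Let $A$ be a diagram of CDGAs whose homology is concentrated in even degrees, and put $F=H_0(A)$. Suppose that each $F(K)$ is a number field or zero, and that $H_*(A(e))$ has a $G$-fixed unit of degree $2$. Then there are weak equivalences of diagrams
\[
A\longrightarrow\wt A\longleftarrow F[\beta^{\pm1}].
\]
\end{thm}

\begin{proof}
Applying Construction \ref{const:loc} objectwise gives maps of diagrams $i\colon A\to\wt A$ and $j\colon F\to\wt A$. By Lemma \ref{lem:loc}, $i$ is a weak equivalence and $j$ is an isomorphism on $H_0$.

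Represent the given unit by a cycle $b\in A(e)$. After averaging over $G$, we may assume that $b$ is fixed. Any two maps $G/e\to G/K$ differ by an automorphism of $G/e$, so they send $b$ to the same cycle $b_K\in A(K)$. It follows that every map $G/L\to G/K$ sends $b_L$ to $b_K$.

The class $[b_K]$ is a unit, being the image of one. If the cycle $c$ represents its inverse, then $b_Kc\otimes1$ lies in the set $S$ that is inverted in $\wt A(K)$. Hence $i(b_K)$ is invertible in $\wt A(K)$ itself, and its inverse is a cycle. So $j$ extends to a map of diagrams of CDGAs
\[
F[\beta^{\pm1}]\longrightarrow\wt A,\qquad \beta\longmapsto i(b_K)\ \text{ at }G/K.
\]
On homology this map is an isomorphism in degree zero and sends $\beta$ to a unit, so it is an isomorphism in all even degrees. In odd degrees both sides vanish.
\end{proof}

\begin{thm}\label{thm:main}
Let $G$ be a finite group. Every rational genuine-commutative ring $G$-spectrum $X$ with the graded homotopy Green functor of $\KU_G$ is equivalent to $\KU_G$ as a genuine-commutative ring $G$-spectrum.
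\end{thm}

\begin{proof}
Put $F=H_0(\Theta(X))$ and $V=H_0(\Theta(\KU_G))$. Lemma \ref{lem:homology} shows that Theorem \ref{thm:formal} applies to both $\Theta(X)$ and $\Theta(\KU_G)$, and that Lemma \ref{lem:fields} applies to $F$ and $V$. Thus
\[
\Theta(X)\simeq F[\beta^{\pm1}]\cong V[\beta^{\pm1}]\simeq\Theta(\KU_G),
\]
and $X\simeq\KU_G$ by Theorem \ref{thm:model}.
\end{proof}

This completes the proof of Theorem A. We close with the connective cover $\ku_G$, for which we need one more feature of Wimmer's model. Geometric fixed points identify rational naive-commutative ring $G$-spectra with functors from the subcategory $\Orb_G^\times$ of isomorphisms to CDGAs. The functor $\Theta$ is built by adding norm maps to these functors, so forgetting norms corresponds to restricting to $\Orb_G^\times$; see \cite[Theorem 1.1 and Section 4]{Wimmer} and the account in \cite[Section 2]{Genuine}.

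\begin{thm}\label{thm:ku}
Let $G$ be a nontrivial finite group. There is a rational genuine-commutative ring $G$-spectrum $X$ that is equivalent to $\ku_G$ as a naive-commutative ring $G$-spectrum, and so has the same homotopy Green functor, but is not equivalent to $\ku_G$ as a genuine-commutative ring $G$-spectrum.
\end{thm}

\begin{proof}
For a CDGA $A$, let $\tau A$ be the subalgebra consisting of the positive degrees and the degree zero cycles. The functor $\tau$ preserves quasi-isomorphisms. Represent $\Theta(\ku_G)\to\Theta(\KU_G)$ by a strict map $A'\to A$. By Theorem \ref{thm:transfers}, the maps $A'\leftarrow\tau A'\to\tau A$ are weak equivalences. With $V$ as above, Theorem \ref{thm:formal} then gives
\[
\Theta(\ku_G)\simeq\tau\bigl(V[\beta^{\pm1}]\bigr)=V[\beta].
\]

Define $D$ in the same way as $V[\beta]$, except that every noninvertible map of orbits sends $\beta$ to $0$. This is a diagram because a composite in $\Orb_G$ is invertible exactly when both factors are. Choose $X$ with $\Theta(X)\simeq D$. The diagrams $D$ and $V[\beta]$ agree on $\Orb_G^\times$, which gives the naive-commutative equivalence. If $K\leq G$ has prime order, then $n_e^K$ is zero on $H_2$ in $D$ and nonzero on $H_2$ in $V[\beta]$. Hence $\Theta(X)\not\simeq\Theta(\ku_G)$.
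\end{proof}

\end{document}
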